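\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{condition}{Assumption}[section]
\numberwithin{equation}{section}

\def\be{\mathbb{E}}
\def\br{\mathbb{R}}
\def\cf{\mathcal{F}}
\def\cp{\mathcal{P}}
\def\cw{\mathcal{W}}
\def\d{\mathrm{d}}
\def\re{\mathrm{e}}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\bone{\mathbf{1}}

\begin{document}

\title{Periodic measures for SDEs with multiplicative $\alpha$-stable noise:\\ A short proof of ergodicity and of the numerical error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Zhao recently proved that a time-periodic stochastic differential equation with weakly dissipative, possibly superlinear drift and multiplicative $\alpha$-stable noise has an exponentially attracting periodic measure, and that the truncated Euler--Maruyama scheme approximates this measure at a polynomial rate in the $1$-Wasserstein distance. We give a short proof of these results, with the same rate. Contraction is proved only for one step of the scheme, and the equation inherits it as the step size tends to zero. No heat kernel estimate for the equation is needed. A single scaling inequality for the stable generator gives the moment bounds and the finite-time error, without separating small and large jumps.

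\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 60H10, 65C30; secondary 37A50, 60G52.
\end{abstract}

\tableofcontents

\section{Introduction}

When the coefficients of a noisy system vary periodically in time, its law does not in general settle to one equilibrium. The natural limit is a periodic family of laws, called a periodic measure \cite{FZ20}. For Brownian noise, geometric convergence to such a family was proved in \cite{FZZ}. Systems exposed to rare large shocks are often modelled with stable noise instead, and then second moments are no longer available.

We study the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\d X_t=b(t,X_t)\,\d t+\sigma(t,X_{t-})\,\d L_t,\quad t\geq s,\qquad X_s=x\in\br^d.
\end{equation}
Here $L$ is a two-sided rotationally invariant $\alpha$-stable process, $1<\alpha<2$, and the coefficients have period $\tau$ in time. The drift may grow superlinearly, so the equation is discretized by a truncated Euler--Maruyama scheme of the type studied in \cite{LMY19}. On the grid $t\in s+\Delta\mathbb N_0$ it reads
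\begin{equation}\label{TEM}
\hat X_t=\pi_\Delta(\tilde X_t),\qquad
\tilde X_{t+\Delta}=\hat X_t+b(t,\hat X_t)\Delta+\sigma(t,\hat X_t)(L_{t+\Delta}-L_t),\qquad \tilde X_s=x,
\end{equation}
where $\pi_\Delta$ is the projection onto a ball that grows as $\Delta\to0$.

Lu and Zhao \cite{LZ26} showed that \eqref{SDE} and \eqref{TEM} have unique, exponentially attracting periodic measures $\mu$ and $\hat\mu$. Their main result \cite[Theorem 6.3]{LZ26} is the estimate
\begin{equation}\label{rate}
\cw_1(\hat\mu_s,\mu_s)\leq C\Delta^{\theta\zeta},\qquad
\theta=\Bigl(\Bigl(\frac1\alpha\wedge\frac23\Bigr)-\frac13\Bigr)\wedge\frac{p-1}{3q},\qquad
\zeta=\frac{\gamma}{\gamma+\bar\gamma},
\end{equation}
together with the corresponding bound for the scheme at all large times. In this formula $p\in(1,\alpha)$, $q$ is the growth order of the local Lipschitz constant of $b$, $\gamma$ is a mixing rate of the SDE, and $\bar\gamma$ is an exponential growth rate for the finite-time error. We know of no other proof of \eqref{rate}. The present paper gives a shorter proof of the two ergodic theorems and of the error estimate (Theorems \ref{thm:discrete}, \ref{thm:exact} and \ref{thm:main}), using no result of \cite{LZ26}.

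The first simplification concerns ergodicity. In \cite{LZ26} a Harris argument is carried out twice. For the SDE, the Doeblin condition is derived from the heat kernel estimates of \cite{CZ18}, a Hunt formula for a killed process and a chaining argument. We carry out the Harris argument only for the scheme, where one step is a projected affine image of a stable variable. The resulting contraction is uniform in $\Delta$, and weighted total variation is lower semicontinuous under weak convergence, so the contraction passes to the SDE. The abstract criterion of \cite[Section 2]{LZ26} is then not needed, and Banach's theorem produces both periodic measures.

The second simplification concerns the finite-time error. In \cite{LZ26} the noise coefficient of the error is split into two parts and the jumps into three ranges, with a state-dependent threshold. We apply one scaling inequality (Lemma \ref{lem:scaling}) to the whole coefficient. When the norm is smoothed at scale $\Delta^{1/3}$, the noise and the drift produce the same error term, and Gronwall's lemma applies. That term also controls the Lyapunov function of the scheme, so one It\^o computation gives both its moments and its exit probabilities. Along the way some hypotheses drop out: both periodic measures are obtained without polynomial growth, a global one-sided Lipschitz condition or H\"older continuity in time.

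The individual tools have clear precedents. The contraction argument is that of Hairer and Mattingly \cite{HM11}. Applying it to a single step, with Lyapunov and Doeblin constants of order $\Delta$, is an idea we keep from \cite{LZ26}; see \cite{HMW} for related contractions with additive noise. De Bortoli and Durmus \cite{DD19} transferred ergodicity from Euler schemes to their limits for Brownian diffusions. A one-dimensional form of the scaling inequality was used by Fournier \cite{F13} for pathwise uniqueness. Its form at unit scale is \cite[Lemma A.1]{CXZZ}, which \cite{LZ26} invokes for the Lyapunov estimate only. Stopping on a large ball follows \cite{HMS02}. The final balance between mixing and finite-time error is due to Shardlow and Stuart \cite{SS00} and is the same as in \cite{LZ26}. For time-homogeneous equations, other approaches to ergodicity are given in \cite{K09,LW20}, and invariant measures are approximated in \cite{CDSX,CXZZ} for drifts of at most linear growth.

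Section \ref{sec:markov} constructs periodic measures from a contraction. Section \ref{sec:sde} proves the scaling inequality and the moment bounds for the SDE. Section \ref{sec:scheme} treats the scheme. Section \ref{sec:finite} bounds the finite-time error and deduces the ergodicity of the SDE. Section \ref{sec:error} proves \eqref{rate}.

\section{Periodic measures for contracting Markov processes}\label{sec:markov}

Fix $p\in[1,\alpha)$. For $\ve>0$ put
\[
U_\ve(x):=(\ve^2+|x|^2)^{1/2},\qquad U:=U_1,\qquad V:=U^p .
\]
Let $\cp_V$ be the set of probability measures on $\br^d$ that integrate $V$. For $\beta>0$ it is complete under the distance
\[
\rho_\beta(\mu,\mu'):=\int(1+\beta V)\,\d|\mu-\mu'|,
\]
which dominates both the total variation distance and $\beta\cw_1$.

For a Markov kernel $Q$ write $Q^*\mu=\int Q(x,\cdot)\mu(\d x)$. As in \cite{HM11}, contraction can be tested on pairs of points. If
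\begin{equation}\label{pair}
\rho_\beta\bigl(Q(x,\cdot),Q(x',\cdot)\bigr)\leq a\,\bigl(2+\beta V(x)+\beta V(x')\bigr)\quad\text{for all }x,x',
\end{equation}
then $\rho_\beta(Q^*\mu,Q^*\mu')\leq a\rho_\beta(\mu,\mu')$. Indeed, write $\mu-\mu'=c(\mu^+-\mu^-)$ with $c\geq0$ and mutually singular probability measures $\mu^\pm$, and integrate \eqref{pair} against $c\,\mu^+\otimes\mu^-$.

Let the time set be $\br$, or a grid whose step divides $\tau$. Let $Q(s,x,t,\cdot)$, $s\leq t$, be Markov kernels that satisfy the Chapman--Kolmogorov equation and $Q(s+\tau,t+\tau)=Q(s,t)$.

\begin{definition}
A family of probability measures $(\mu_t)$ is a periodic measure of $Q$ if $\mu_{t+\tau}=\mu_t$ and $Q^*(s,t)\mu_s=\mu_t$ for all $s\leq t$.
\end{definition}

\begin{lemma}\label{lem:fixed}
Let $\lambda,K',\beta,\gamma_0>0$ be such that, for all $s\leq t$ and $\mu,\mu'\in\cp_V$,
\begin{align}
Q(s,t)V&\leq \re^{-\lambda(t-s)/2}V+K',\label{lyap}\\
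\rho_\beta\bigl(Q^*(s,t)\mu,Q^*(s,t)\mu'\bigr)&\leq\re^{-\gamma_0(t-s)}\rho_\beta(\mu,\mu').\label{contr}
\end{align}
Then $Q$ has exactly one periodic measure. With $C$ depending only on $\lambda,K',\beta,\tau$, it satisfies
\begin{equation}\label{ergodic}
\mu_t(V)\leq C,\qquad \rho_\beta\bigl(Q(s,x,t,\cdot),\mu_t\bigr)\leq CV(x)\re^{-\gamma_0(t-s)},\qquad s\leq t,\ x\in\br^d.
\end{equation}
\end{lemma}

\begin{proof}
The map $Q^*(t,t+\tau)$ is a strict contraction of $\cp_V$. Let $\mu_t$ be its fixed point. Then $\mu_{t+\tau}=\mu_t$, and \eqref{lyap} gives $\mu_t(V)\leq K'/(1-\re^{-\lambda\tau/2})$. Since
\[
Q^*(t,t+\tau)Q^*(s,t)=Q^*(s,t+\tau)=Q^*(s,t)Q^*(s,s+\tau),
\]
the measure $Q^*(s,t)\mu_s$ is fixed by $Q^*(t,t+\tau)$ and so equals $\mu_t$. Applying \eqref{contr} to $\delta_x$ and $\mu_s$ proves \eqref{ergodic}. If $\mu'$ is any periodic measure and $A$ is a Borel set, then $\mu_t'(A)=\int Q(t,x,t+k\tau,A)\mu'_t(\d x)\to\mu_t(A)$ as $k\to\infty$, by bounded convergence.
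\end{proof}

The bound \eqref{ergodic} contains both forward convergence ($t\to\infty$) and pullback convergence ($s\to-\infty$).

\section{Moment estimates for time-inhomogeneous SDEs}\label{sec:sde}

The L\'evy measure of $L$ is $\nu(\d z)=C_{\alpha,d}|z|^{-d-\alpha}\d z$. We write $(\cf_t)$ for the filtration of the increments of $L$, and $\|\cdot\|$ for the Frobenius norm. The following assumption is in force for the rest of the paper.

\begin{condition}\label{A}
The functions $b:\br\times\br^d\to\br^d$ and $\sigma:\br\times\br^d\to\br^{d\times d}$ are continuous and $\tau$-periodic in time, and $b(t,\cdot)$ is locally Lipschitz, uniformly in $t$. There are $\lambda,K_0,C_\sigma>0$ and $\Lambda\geq1$ such that, for all $t,x,y$,
\[
\langle x,b(t,x)\rangle\leq K_0-\lambda|x|^2,\qquad
\|\sigma(t,x)-\sigma(t,y)\|\leq C_\sigma|x-y|,\qquad
\Lambda^{-1}I\leq\sigma\sigma^\top(t,x)\leq\Lambda I .
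\]
\end{condition}

Positive constants $C,c$ may change from line to line. They may depend on $p,\alpha,d,\tau$, on the constants in the assumptions and on the constant $M$ chosen in Section \ref{sec:scheme}. They never depend on $s,t,x,\Delta$, or on the parameters $\ve,r,T$ below. For a matrix $A$ set
\[
\mathscr L_Af(x):=\int\bigl[f(x+Az)-f(x)-\langle\nabla f(x),Az\rangle\bigr]\nu(\d z).
\]

\begin{lemma}\label{lem:scaling}
Let $m\in[1,\alpha)$, $\ve>0$ and $f=U_\ve^m$. For all $x,w\in\br^d$ and all matrices $A$,
\begin{align}
|\nabla f(x+w)-\nabla f(x)|&\leq C\min\{U_\ve(x)^{m-2}|w|,\ |w|^{m-1}\},\label{grad}\\
\mathscr L_Af(x)&\leq C\|A\|^\alpha U_\ve(x)^{m-\alpha},\label{scaling}
\end{align}
where $C$ depends only on $m,\alpha,d$.
\end{lemma}

\begin{proof}
Put $u=U_\ve(x)$. The function $U_\ve$ is $1$-Lipschitz, $|\nabla f|\leq mU_\ve^{m-1}$ and $\|\nabla^2f\|\leq CU_\ve^{m-2}$. If $|w|\leq u/2$, then $U_\ve\geq u/2$ on the segment from $x$ to $x+w$, so the left side of \eqref{grad} is at most $Cu^{m-2}|w|$. If $|w|>u/2$, both gradients are at most $m(3|w|)^{m-1}$. In each case this bound is within a constant factor of the minimum, which proves \eqref{grad}.

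By \eqref{grad}, the integrand of $\mathscr L_Af(x)$ is at most $Cu^m\psi(\|A\||z|/u)$ in absolute value, where $\psi(v)=v^2\wedge v^m$. Now $\int\psi(a|z|)\nu(\d z)=a^\alpha\int\psi(|z|)\nu(\d z)$ for $a\geq0$, and the last integral is finite because $m<\alpha<2$.
\end{proof}

We use It\^o's formula in the following form. Let $\d Y_t=B_t\,\d t+A_{t-}\,\d L_t$, where $Y_s$ is deterministic, $B$ and $A$ are adapted and c\`adl\`ag, and $A$ is bounded. For $f$ as in the lemma, $f(Y)$ is the sum of a local martingale and the time integral of
\[
\langle\nabla f(Y_t),B_t\rangle+\mathscr L_{A_t}f(Y_t),
\]
which we call the \emph{drift} of $f(Y)$. Let $\varsigma\geq s$ be a bounded stopping time. If the drift is at most $G_t$ for $t<\varsigma$, and $\be\int_s^\varsigma|G_t|\,\d t<\infty$, then localization and Fatou's lemma give
\begin{equation}\label{ito}
\be f(Y_\varsigma)\leq f(Y_s)+\be\int_s^\varsigma G_t\,\d t .
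\end{equation}

Since $\nabla V(x)=pU(x)^{p-2}x$ and $\sigma$ is bounded, dissipativity and \eqref{scaling} give
\begin{equation}\label{driftV}
\langle\nabla V(x),b(t,x)\rangle\leq C-\lambda V(x),\qquad \mathscr L_{\sigma(t,y)}V(x)\leq C,\qquad t\in\br,\ x,y\in\br^d.
\end{equation}

\begin{lemma}\label{lem:exact}
SDE \eqref{SDE} has a unique global solution. Its transition function $P$ is $\tau$-periodic and satisfies \eqref{lyap} for some $K'$. For every stopping time $\varsigma\in[s,s+T]$,
\begin{equation}\label{stopX}
\be V(X_\varsigma)\leq V(x)+CT.
\end{equation}
\end{lemma}

\begin{proof}
The standard theory for Lipschitz coefficients \cite[Chapter 6]{A09} gives, by localization, a unique Markov solution up to explosion. By \eqref{driftV}, the drift of $V(X)$ is at most $C-\lambda V(X)$. Thus \eqref{ito} gives \eqref{stopX} for stopping times that precede the exit from a ball. This excludes explosion, and \eqref{stopX} then holds in general. The process $\re^{\lambda(t-s)}V(X_t)$ has drift at most $C\re^{\lambda(t-s)}$, which gives \eqref{lyap} in the same way. Periodicity of $P$ follows from uniqueness and the stationarity of the increments of $L$.
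\end{proof}

\section{Periodic measures for the truncated Euler--Maruyama scheme}\label{sec:scheme}

We use the truncation of \cite{LZ26}. Let $\vp:[0,\infty)\to(0,\infty)$ be continuous, strictly increasing and unbounded, such that every $b(t,\cdot)$ is $\vp(R)$-Lipschitz on $\bar B(0,R)$. Fix $M\geq\vp(1)\vee1\vee\sup_t|b(t,0)|$. For $\Delta\in(0,1)$, let $\pi_\Delta$ be the projection onto the closed ball of radius $R_\Delta:=\vp^{-1}(M\Delta^{-1/3})\geq1$ about the origin. Then $V\circ\pi_\Delta\leq V$, and for $|y|,|y'|\leq R_\Delta$,
\begin{equation}\label{btrunc}
|b(t,y)-b(t,y')|\leq M\Delta^{-1/3}|y-y'|,\qquad |b(t,y)|\leq2M\Delta^{-1/3}U(y).
\end{equation}
For grid times $s\leq t$, let $\hat P(s,x,t,\cdot)$ be the law of $\hat X_t$ in \eqref{TEM}. These kernels satisfy the Chapman--Kolmogorov equation, and they are $\tau$-periodic when $\Delta$ divides $\tau$. The two lemmas below do not require $\Delta$ to divide $\tau$.

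For any $t\geq s$, let $\hat t$ be the last grid point not exceeding $t$. Put $\hat X_t:=\hat X_{\hat t}$ and
\[
\bar X_t:=\hat X_t+b(\hat t,\hat X_t)(t-\hat t)+\sigma(\hat t,\hat X_t)(L_t-L_{\hat t}),\qquad
D_t:=\Delta^{-1/3}|\bar X_t-\hat X_t|.
\]
Almost surely $L$ has no jump on the grid. Hence at a grid point $t>s$ the process $\bar X$ moves from $\bar X_{t-}=\tilde X_t$ to $\pi_\Delta(\tilde X_t)$. From \eqref{btrunc} and $\be|L_h|=Ch^{1/\alpha}$ we get
\begin{equation}\label{D}
\be[D_t\mid\cf_{\hat t}]\leq C\Delta^\kappa U(\hat X_t),\qquad \kappa:=\Bigl(\frac1\alpha\wedge\frac23\Bigr)-\frac13\in\Bigl(\frac16,\frac13\Bigr].
\end{equation}

\begin{lemma}\label{lem:lyap}
There are $K>0$ and $\Delta^*\in(0,1)$ such that, for $\Delta\leq\Delta^*$,
\begin{equation}\label{onestep}
\hat P(s,s+\Delta)V\leq(1-\lambda\Delta/2)V+K\Delta ,
\end{equation}
and $\hat P$ satisfies \eqref{lyap} with $K'=2K/\lambda$. Moreover, for every $t\geq s$ and every stopping time $\varsigma\in[s,s+T]$,
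\begin{equation}\label{stopbar}
\be V(\hat X_t)\leq CV(x),\qquad \be V(\bar X_\varsigma)\leq C(1+T)V(x).
\end{equation}
\end{lemma}

\begin{proof}
Between grid points the drift of $V(\bar X)$ is $\langle\nabla V(\bar X_t),b(\hat t,\hat X_t)\rangle+\mathscr L_{\sigma(\hat t,\hat X_t)}V(\bar X_t)$. By \eqref{grad} and \eqref{btrunc}, replacing $\nabla V(\bar X_t)$ by $\nabla V(\hat X_t)$ costs at most $CU(\hat X_t)^{p-1}D_t$. By \eqref{driftV}, the drift is therefore at most
\[
G_t:=C-\lambda V(\hat X_t)+CU(\hat X_t)^{p-1}D_t .
\]
The projections can only decrease $V(\bar X)$, so \eqref{ito} remains valid for $Y=\bar X$. For $\Delta^*\leq1/\lambda$ small enough, \eqref{D} gives
\[
\be[G_t\mid\cf_{\hat t}]\leq K-\tfrac\lambda2V(\hat X_t),\qquad \be|G_t|\leq C\,\be V(\hat X_t)<\infty .
\]
Taking $\varsigma=s+\Delta$ in \eqref{ito} proves \eqref{onestep}. Iteration gives \eqref{lyap}, and hence the first bound in \eqref{stopbar}. Thus $\be|G_t|\leq CV(x)$, and \eqref{ito} gives the second.
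\end{proof}

\begin{lemma}\label{lem:contr}
There are $\beta,\gamma_0>0$ such that $\hat P$ satisfies \eqref{contr} for every $\Delta\leq\Delta^*$.
\end{lemma}

\begin{proof}
Let $Q=\hat P(s,s+\Delta)$ and $S_0=8K/\lambda$. The density of $L_\Delta$ obeys the classical bound
\[
p_\alpha(\Delta,z)\geq c\Delta(\Delta^{1/\alpha}+|z|)^{-d-\alpha},\qquad z\in\br^d,
\]
which follows by scaling from the positivity, continuity and tail asymptotics \cite{BG60} of $p_\alpha(1,\cdot)$. Suppose $V(x)\leq S_0$ and put $y=\pi_\Delta(x)$. By \eqref{btrunc}, $|y+\Delta b(s,y)|\leq(1+2M)S_0$. By ellipticity, $y+\Delta b(s,y)+\sigma(s,y)L_\Delta$ therefore has density at least $c\Delta$ on the unit ball, and $\pi_\Delta$ fixes this ball. So there is $\eta>0$, independent of $s,x,\Delta$, such that $Q(x,\cdot)$ dominates $\eta\Delta$ times the uniform law on the unit ball.

Set $\beta=\eta/K$. For arbitrary $x,x'$ put $S=V(x)+V(x')$. When $S\leq S_0$, the common part just found cancels in $Q(x,\cdot)-Q(x',\cdot)$. Hence \eqref{onestep} gives
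\[
\rho_\beta\bigl(Q(x,\cdot),Q(x',\cdot)\bigr)\leq 2+\beta S-\Delta\Bigl[\frac{\beta\lambda}2S-2\beta K+2\eta\bone_{\{S\leq S_0\}}\Bigr].
\]
The bracket is at least $\beta\lambda S/4$: for $S\leq S_0$ its last two terms cancel, and for $S>S_0$ we have $2K\leq\lambda S/4$. Also $2+\beta S\leq(1+\beta)S$, since $S\geq2$. Thus \eqref{pair} holds with $a=\re^{-\gamma_0\Delta}$, where $\gamma_0=\beta\lambda/(4+4\beta)$, and iteration gives \eqref{contr} for $t>s$. For $t=s$ the kernel is $\delta_{\pi_\Delta(x)}$, which satisfies \eqref{pair} with $a=1$.
\end{proof}

Lemmas \ref{lem:fixed}, \ref{lem:lyap} and \ref{lem:contr} prove the following theorem.

\begin{theorem}\label{thm:discrete}
Let Assumption \ref{A} hold, let $p\in[1,\alpha)$, and let $\Delta=\tau/N\leq\Delta^*$ with $N\in\mathbb N$. On every grid of step $\Delta$, the scheme \eqref{TEM} has a unique periodic measure $\hat\mu$. For all grid times $s\leq t$ and all $x\in\br^d$,
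\[
\hat\mu_t(V)\leq C,\qquad \rho_\beta\bigl(\hat P(s,x,t,\cdot),\hat\mu_t\bigr)\leq CV(x)\re^{-\gamma_0(t-s)}.
\]
The constants $C,\beta,\gamma_0$ do not depend on the grid or on $\Delta$.
\end{theorem}

\section{Finite-time convergence and the periodic measure of the SDE}\label{sec:finite}

For $r\geq1$, let $\ell_r\geq0$ be any constant with $\langle x-y,b(t,x)-b(t,y)\rangle\leq\ell_r|x-y|^2$ for all $t$ and all $|x|,|y|\leq r$. Put
\[
\omega_r(\Delta):=\sup\bigl\{|b(t,y)-b(t',y)|+\|\sigma(t,y)-\sigma(t',y)\|:\ |t-t'|\leq\Delta,\ |y|\leq r\bigr\}.
\]
By continuity and periodicity, $\omega_r(\Delta)\to0$ as $\Delta\to0$.

\begin{lemma}\label{lem:finite}
Let $p\in(1,\alpha)$, $\Delta\leq\Delta^*$ and $1\leq r\leq R_\Delta$. For $s\leq t\leq s+T$,
\[
\be|X_t-\hat X_t|\leq C(1+T)V(x)\Bigl[\re^{(\ell_r+C)T}\bigl(\Delta^\kappa+\omega_r(\Delta)\bigr)+r^{1-p}\Bigr].
\]
\end{lemma}

\begin{proof}
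Let $\varsigma=\inf\{t\geq s:|X_t|\vee|\bar X_t|\geq r\}$. We first consider $\{t<\varsigma\}$, which is empty unless $|x|<r$. At a grid point in $(s,\varsigma]$ the left limit of $\bar X$ has norm at most $r\leq R_\Delta$, so no projection acts there. Hence on $[s,\varsigma]$ the error $e=X-\bar X$ solves
\[
\d e_t=\bigl(b(t,X_t)-b(\hat t,\hat X_t)\bigr)\d t+\Sigma_{t-}\,\d L_t,\qquad e_s=0,\qquad
\Sigma_t:=\sigma(t,X_t)-\sigma(\hat t,\hat X_t).
\]
Take $\ve=\Delta^{1/3}+\omega_r(\Delta)$ and $u_t=U_\ve(e_t)$, so that $u_t\geq|e_t|$ and $u_t\geq\omega_r(\Delta)$. For $t<\varsigma$, the points $X_t,\bar X_t,\hat X_t$ lie in $\bar B(0,r)$. In each coefficient pass from $(t,X_t)$ to $(\hat t,\hat X_t)$ through $(t,\bar X_t)$ and $(\hat t,\bar X_t)$. By \eqref{btrunc}, and since $\sigma$ is bounded and Lipschitz,
\[
\Bigl\langle\frac{e_t}{u_t},b(t,X_t)-b(\hat t,\hat X_t)\Bigr\rangle\leq(\ell_r+1)u_t+MD_t,\qquad
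\|\Sigma_t\|\leq Cu_t+C\bigl(1\wedge|\bar X_t-\hat X_t|\bigr).
\]
Now apply \eqref{scaling} with $m=1$. Since $(1\wedge a)^\alpha\leq a$ for $a\geq0$, and $u_t^{1-\alpha}\leq\Delta^{-(\alpha-1)/3}\leq\Delta^{-1/3}$,
\[
\mathscr L_{\Sigma_t}U_\ve(e_t)\leq C\|\Sigma_t\|^\alpha u_t^{1-\alpha}\leq Cu_t+CD_t .
\]
So the drift of $u$ before $\varsigma$ is at most $(\ell_r+C)u_t+CD_t$, and $\be D_t\leq C\Delta^\kappa V(x)$ by \eqref{D} and \eqref{stopbar}. By \eqref{ito} at time $t\wedge\varsigma$, the bounded function $h(t)=\be[u_t\bone_{\{t<\varsigma\}}]$ satisfies
\[
h(t)\leq\ve+CT\Delta^\kappa V(x)+(\ell_r+C)\int_s^th(v)\,\d v .
\]
Gronwall's lemma, together with $|X_t-\hat X_t|\leq u_t+D_t$ and $\ve\leq\Delta^\kappa+\omega_r(\Delta)$, bounds $\be[|X_t-\hat X_t|\bone_{\{t<\varsigma\}}]$ by the first term of the claim.

On $\{\varsigma\leq t\}$, right-continuity gives $r^p\leq V(X_\varsigma)+V(\bar X_\varsigma)$. Since $|y|\leq r+r^{1-p}V(y)$ for every $y$,
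\[
|X_t-\hat X_t|\bone_{\{\varsigma\leq t\}}\leq r^{1-p}\bigl[V(X_t)+V(\hat X_t)+2V(X_{t\wedge\varsigma})+2V(\bar X_{t\wedge\varsigma})\bigr].
\]
By \eqref{stopX} and \eqref{stopbar}, the right side has expectation at most $C(1+T)V(x)r^{1-p}$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let Assumption \ref{A} hold. SDE \eqref{SDE} has a unique periodic measure $\mu$, and $t\mapsto\mu_t$ is continuous in $\cw_1$. For every $p\in[1,\alpha)$, with $\beta,\gamma_0$ from Lemma \ref{lem:contr},
\[
\mu_t(V)\leq C,\qquad \rho_\beta\bigl(P(s,x,t,\cdot),\mu_t\bigr)\leq CV(x)\re^{-\gamma_0(t-s)},\qquad s\leq t,\ x\in\br^d.
\]
\end{theorem}

\begin{proof}
Fix $s<t$ and take $\Delta=(t-s)/k$. Apply Lemma \ref{lem:finite} with any exponent in $(1,\alpha)$, and let first $k\to\infty$ and then $r\to\infty$. This shows that $\hat X_t\to X_t$ in $L^1$ for every initial point. Let $f$ be continuous with compact support and $|f|\leq1+\beta V$. By Lemma \ref{lem:contr},
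\begin{align*}
P(s,t)f(x)-P(s,t)f(x')&=\lim_{k\to\infty}\bigl[\hat P(s,t)f(x)-\hat P(s,t)f(x')\bigr]\\
&\leq\re^{-\gamma_0(t-s)}\bigl(2+\beta V(x)+\beta V(x')\bigr).
\end{align*}
The supremum of the left side over such $f$ is $\rho_\beta(P(s,x,t,\cdot),P(s,x',t,\cdot))$. So $P(s,t)$ satisfies \eqref{pair}, and hence \eqref{contr}. It satisfies \eqref{lyap} by Lemma \ref{lem:exact}, so Lemma \ref{lem:fixed} applies. By uniqueness, $\mu$ does not depend on $p$.

A solution started from $\mu_s$ has law $\mu_t$ at time $t\geq s$, and it is almost surely continuous at each fixed time. Thus $t\mapsto\mu_t$ is weakly continuous. The uniform bound on a moment of order $p>1$ upgrades this to continuity in $\cw_1$.
\end{proof}

\section{Error analysis}\label{sec:error}

To obtain a rate we add the following conditions. Together with Assumption \ref{A}, they are exactly the hypotheses of \cite[Theorem 6.3]{LZ26}.

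\begin{condition}\label{B}
There are $\ell_0,\ell,\ell_b,\ell_\sigma,q>0$ such that, for all $t,t',x,y$,
\begin{gather*}
\langle x-y,b(t,x)-b(t,y)\rangle\leq\ell_0|x-y|^2,\qquad \|\sigma(t,x)-\sigma(t',x)\|\leq\ell_\sigma|t-t'|^{1/\alpha},\\
|b(t,x)-b(t',y)|\leq\ell_b|t-t'|^{1/\alpha}+\ell(1+|x|^q+|y|^q)|x-y| .
\end{gather*}
\end{condition}

As in \cite{LZ26}, we now take $\vp(R)=\ell(1+2R^q)$. Then $M\geq3\ell$, so $R_\Delta^q\geq(3\Delta^{-1/3}-1)/2\geq\Delta^{-1/3}$. Let $p\in(1,\alpha)$, and recall that $\theta=\kappa\wedge\frac{p-1}{3q}$. In Lemma \ref{lem:finite} take $r=R_\Delta$ and $\ell_r=\ell_0$, and note that $\omega_r(\Delta)\leq C\Delta^{1/\alpha}\leq C\Delta^\kappa$. This lemma and Theorem \ref{thm:exact} provide $\bar\gamma,\gamma>0$ such that, for all $x$, all small $\Delta$ and all grid times $s\leq t$,
\begin{equation}\label{two}
\be|X_t-\hat X_t|\leq CV(x)\re^{\bar\gamma(t-s)}\Delta^\theta,\qquad
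\cw_1\bigl(P(s,x,t,\cdot),\mu_t\bigr)\leq CV(x)\re^{-\gamma(t-s)}.
\end{equation}
The main theorem holds for every such pair, and in particular for the pair that defines $\zeta$ in \cite{LZ26}.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A} and \ref{B} hold, and let $p\in(1,\alpha)$. Let $\gamma,\bar\gamma>0$ be any constants for which \eqref{two} holds, and put $\zeta=\gamma/(\gamma+\bar\gamma)$. There are $\hat C>0$ and $\Delta^*\in(0,1)$ with the following property. If $\Delta=\tau/N\leq\Delta^*$ with $N\in\mathbb N$, then
\[
n:=\frac{\theta\log(1/\Delta)}{(\gamma+\bar\gamma)\Delta}\geq2,
\]
and for all $s\in\br$, $x\in\br^d$ and integers $i\geq n$,
\[
\cw_1\bigl(\hat P(s,x,s+i\Delta,\cdot),\mu_{s+i\Delta}\bigr)\leq\hat CV(x)\Delta^{\theta\zeta},\qquad
\cw_1(\hat\mu_s,\mu_s)\leq\hat C\Delta^{\theta\zeta}.
\]
\end{theorem}

\begin{proof}
Decrease $\Delta^*$ so that \eqref{two} holds and $n\geq2$. Put $T=\lceil n\rceil\Delta$ and $t=s+i\Delta\geq s+T$. By \eqref{two}, the triangle inequality and the choice of $n$, for every $y\in\br^d$,
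\[
\cw_1\bigl(\hat P(t-T,y,t,\cdot),\mu_t\bigr)\leq CV(y)\bigl(\re^{\bar\gamma T}\Delta^\theta+\re^{-\gamma T}\bigr)\leq C(\re^{\bar\gamma}+1)V(y)\Delta^{\theta\zeta}.
\]
Integrate in $y$ against $\hat P(s,x,t-T,\d y)$. The Chapman--Kolmogorov equation, the convexity of $\cw_1$ and \eqref{stopbar} give the first estimate. In that estimate take $x=0$ and $i=kN$, so that $\mu_{s+i\Delta}=\mu_s$. As $k\to\infty$, Theorem \ref{thm:discrete} gives $\hat P(s,0,s+k\tau,\cdot)\to\hat\mu_s$ in $\cw_1$, which proves the second.
\end{proof}

\end{document}
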